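\documentclass[reprint,amsmath,amssymb,pra]{revtex4-1}
\newcommand{\zr}{\zeta_{\rm res}}
\newcommand{\Bt}{\tilde B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Bounds on high-partial-wave Feshbach resonances of fermionic alkali-metal atoms at all fields, and a broad $p$-wave resonance in $^{134}$Cs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An upper bound on the strength $\zr$ of a magnetic Feshbach resonance in any partial wave $l\geq1$ is derived within the three-parameter multichannel quantum-defect theory. It is known from a numerical scan that $^6$Li, $^{40}$K and their mixture have no broad $p$- or $d$-wave resonance free of two-body loss below 1000\,G. The bound extends this conclusion to every magnetic field and every $l\geq1$. We also find that the conclusion does not carry over to long-lived isotopes. Identical $^{134}$Cs fermions (half-life 2.07 years) in their absolute ground state are predicted to have a $p$-wave resonance with $|\zr|\sim10^3$ between about 60 and 300\,G, and a second broad one near 550\,G. Neither can decay through inelastic two-body collisions.
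\end{abstract}

\maketitle

\section{Introduction}

Magnetic Feshbach resonances (FRs) are the standard means of reaching strong interactions in ultracold gases~\cite{Chin}. The most useful ones are broad, in the sense that the open channel dominates and the collision follows single-channel van der Waals (vdW) universality. Gao's parameter $\zr$ makes this notion precise in every partial wave: a resonance is broad if $|\zr|\gg1$ and narrow if $|\zr|\ll1$~\cite{Gao11}.

Studies of $p$-wave pairing would benefit from a broad resonance between fermions that is also free of two-body loss. Cui \emph{et al.}~\cite{Cui} looked for one with a three-parameter multichannel quantum-defect theory (MQDT)~\cite{Gao05,Hanna}. They scanned the lowest channels of all stable alkali-metal pairs for $l\leq2$ and $B\leq1000$\,G. Between fermions, their strongest resonance with $l\geq1$ has $|\zr|=0.25$. Later work found $|\zr|\approx1.9$ for the $p$-wave resonance of $^{40}$K near 199\,G~\cite{AB21,AB23}, but it lies in an excited Zeeman state and is subject to dipolar relaxation. A finite scan cannot tell whether a suitable resonance exists at a higher field or in a higher partial wave.

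In this paper, we replace the scan by an inequality and obtain three results. First, $|\zr|$ is bounded by a closed expression in the two scattering lengths, the singlet fraction of the entrance channel and its threshold energy. The position of the resonance need not be solved for. Second, in the model of Ref.~\cite{Cui}, the stable fermionic pairs have no broad resonance with $l\geq1$ at any field. Third, the fermionic isotope $^{134}$Cs is predicted to have a $p$-wave resonance in its absolute ground state that is several thousand times stronger than those of $^6$Li. The first two results are proved within the model. The third is a prediction based on mass scaling. All new numbers are evaluations of the formulas given here, and no coupled-channel calculation was made.

Section~\ref{sec:results} states the results, and Sec.~\ref{sec:theory} derives the general formulas. Section~\ref{sec:concl} concludes. Appendix~\ref{app:radial} treats the radial functions, and Appendixes~\ref{app:stable} and \ref{app:cs} give the details for the stable atoms and for cesium.

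\section{Main Results}\label{sec:results}

We use the model of Ref.~\cite{Cui}. The long-range potential is $-C_6/r^6$, the singlet and triplet quantum defects are constants, and anisotropic spin interactions are omitted. Lengths are measured in $\beta_6=(2\mu C_6/\hbar^2)^{1/4}$ and energies in $s_E=\hbar^2/(2\mu\beta_6^2)$. The scattering lengths define phases $\phi_s$ and $\phi_t$, modulo $\pi$, through
\begin{equation}
a_{s,t}=\bar a\,(1+\cot\phi_{s,t}),\qquad \bar a=0.47799\,\beta_6 .
\label{eq:phi}
\end{equation}
We write
\begin{equation}
\begin{gathered}
\alpha_{s,t}=\phi_{s,t}-l\pi/4,\qquad \delta=\phi_s-\phi_t,\\
D_l=(2l+3)(2l-1).
\end{gathered}
\end{equation}

Let $|o\rangle$ be the lowest spin channel of a given total projection and exchange symmetry. Let $E_o$ be its energy, measured from the zero-field hyperfine barycenter, and $p$ its electronic singlet fraction. We show that every resonance of this channel with $l\geq1$ satisfies
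\begin{equation}
|\zr|\leq\cP\left[1+\frac{5.4+4.8\,\bar x^{2/3}}{D_l}\right],
\label{eq:main}
\end{equation}
where
\begin{align}
\frac1{\cP}&=\frac{1}{\sin^2\delta}\left(\frac{\sin^2\alpha_s}{1-p}+\frac{\sin^2\alpha_t}{p}\right)-1,\label{eq:P}\\
\bar x&=\frac{E_S-E_o}{(1-p)s_E}.\label{eq:xbar}
\end{align}
Here $E_S$ is the mean nuclear Zeeman energy of the singlet part of $|o\rangle$, which is very small. All quantities are taken at the resonance field.

The bound is close to the actual strength of the strongest known examples. At the 159.2-G $p$-wave resonance of $^6$Li it gives 0.28, and at the 60.4-G $d$-wave resonance of $^{40}$K it gives 0.27. The values computed in Ref.~\cite{Cui} are 0.22 and 0.25.

\subsection{Stable fermionic systems at all fields}

We denote the two lowest Zeeman states of an atom by $a$ and $b$. The channels are those of Ref.~\cite{Cui}: $aa$ and $ab$ for $^6$Li and for $^{40}$K, and $aa$ for $^6$Li-$^{40}$K. We set $\Bt=B/(1000\,{\rm G})$.

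\emph{Theorem.} In the three-parameter MQDT, with the inputs of Ref.~\cite{Cui} (Table~\ref{tab:inputs}), all resonances of these channels obey the bounds in Table~\ref{tab:bounds}.

\begin{table}[t]
\caption{Upper bounds on $|\zr|$ for the stable fermionic pairs. ``None'' means that there is no resonance at all.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{llll}
Channel & Partial wave & Field & Bound\\ \hline
$^6$Li $aa$, $ab$ & $l\geq2$ & $\Bt\leq0.8$ & none\\
 & $l\not\equiv0\ ({\rm mod}\ 4)$ & $\Bt\geq0.8$ & $0.04\,\Bt^{-4/3}$\\
$^6$Li $ab$ & $l=4$ & all & $0.9$\\
 & $l=8,12,\dots$ & all & $0.2$\\
$^{40}$K $aa$, $ab$ & odd $l$ & all & none\\
$^{40}$K $ab$ & even $l\geq2$ & all & $0.32$\\
 & even $l\geq2$ & $\Bt\geq1$ & $0.11\,\Bt^{-4/3}$\\
$^6$Li-$^{40}$K $aa$ & $l\geq2$ & $\Bt\leq1$ & $0.23$\\
 & $l\geq1$ & $\Bt\geq1$ & $0.015\,\Bt^{-4/3}$\\
\end{tabular}
\end{ruledtabular}
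\end{table}

The table omits only the low-field $p$ waves of $^6$Li and $^6$Li-$^{40}$K. These lie inside the window of Ref.~\cite{Cui}, which finds three such resonances, with $|\zr|=0.22$, $0.14$ and $0.0013$. Combining the two results gives
\begin{equation}
|\zr|\leq0.9\quad\text{for all }B\geq0\text{ and all }l\geq1 .
\end{equation}
Every one of these resonances therefore has more than half of its threshold bound state in the closed channels (Sec.~\ref{sec:strength}).

Apart from the $g$ wave of $^6$Li, none reaches even the value 0.5 at which Ref.~\cite{Cui} starts to list a resonance as broad. Among $p$ and $d$ waves, the 60-G resonance of $^{40}$K is the strongest at any field. The $g$ wave is special because the nearly resonant $s$-wave triplet potential of $^6$Li is also nearly resonant for $l=4$ in this model~\cite{Gao00}.

The theorem concerns the model, whose quantum defects become less accurate at large $l$ and $B$. Equation~(\ref{eq:main}) holds for arbitrary $\alpha_s$ and $\alpha_t$, so corrected values for a given $l$ can be inserted directly.

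\subsection{Broad $p$-wave resonances in $^{134}$Cs}

Equation~(\ref{eq:main}) also shows where to look for a broad resonance. One needs a hyperfine splitting that is large compared with $s_E$, well separated singlet and triplet phases, and preferably a small $\alpha_t$. All three conditions are met by $^{134}$Cs, a fermion with nuclear spin $I=4$ and a half-life of 2.07 years~\cite{ENSDF}. Its hyperfine splitting of 10473.6\,MHz~\cite{Stroke} is $1.5\times10^4\,s_E$. Mass scaling from $^{133}$Cs gives $\delta\approx\pi/2$ and, for the $p$ wave, $\alpha_t\approx-0.1$.

Mass scaling has been applied to radioactive rubidium in Ref.~\cite{Burke}. A single-channel triplet $p$-wave scattering length of $^{134}$Cs was estimated from a model potential in Ref.~\cite{Gautam}. We know of no earlier prediction of its FRs.

Table~\ref{tab:cs} lists two resonances between identical atoms in $|f,m_f\rangle=|7/2,7/2\rangle$. This is the absolute ground state, so no inelastic two-body channel is open. The input with the largest effect is the number $n_t$ of triplet bound states, which we vary generously about its nominal value of 55. Both resonances remain broad and below 1000\,G over the whole range.

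\begin{table}[t]
\caption{Predicted $p$-wave FRs of $^{134}$Cs in $|7/2,7/2\rangle+|7/2,7/2\rangle$. The singlet scattering length is about 10\,a.u. Model errors of roughly 25\,G should be added to the positions.}
\label{tab:cs}
\begin{ruledtabular}
\begin{tabular}{cccccc}
 & & \multicolumn{2}{c}{First FR} & \multicolumn{2}{c}{Second FR}\\
$n_t$ & $a_t$ (a.u.) & $B_0$ (G) & $|\zr|$ & $B_0$ (G) & $|\zr|$\\ \hline
52 & 222 & 64 & $0.9\times10^3$ & 518 & 15\\
55 & 213 & 123 & $1.4\times10^3$ & 549 & 28\\
60 & 199 & 302 & $3.5\times10^3$ & 604 & 150\\
\end{tabular}
\end{ruledtabular}
\end{table}

The first resonance has a closed-channel fraction of order $10^{-3}$. It is stronger than every $p$-wave resonance tabulated in Ref.~\cite{Cui}, including those involving bosons, where the largest value is 434.5.

Constant quantum defects are a rough approximation for heavy atoms~\cite{Mehta}. We therefore use the effective $C_6$ that Ref.~\cite{Cui} fitted to $^{133}$Cs, which reproduces the measured resonances at 549 and 787\,G~\cite{Berninger} to within 24\,G. This calibration is directly relevant. For the nominal $n_t$, the scaled closed-channel energies of the first $^{134}$Cs resonance are within 4\% of those of the upper $^{133}$Cs resonance. The omitted anisotropic interactions will split each resonance into $m_l=0$ and $|m_l|=1$ components, but they cannot open a two-body decay channel.

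\section{Bounding and characterizing resonances using MQDT}\label{sec:theory}

\subsection{Resonance condition and strength}\label{sec:strength}

Let $|i\rangle$ be the real, symmetrized eigenstates of the free-atom spin Hamiltonian $H_{\rm sp}$, and let $x_i=(E_i-E_o)/s_E$. At the entrance threshold, the radial function in a channel with gap $x$ obeys
\begin{equation}
u''+Qu=0,\qquad Q=r^{-6}-l(l+1)r^{-2}-x .
\label{eq:radial}
\end{equation}
We normalize the solution that decays at large $r$ by
\begin{equation}
u\to r^{3/2}\cos[Y-\eta_l(x)],\quad Y=\frac1{2r^2}-\frac{3\pi}8-\frac{l\pi}4,
\label{eq:norm}
\end{equation}
as $r\to0$. The phase $\eta_l$ is continuous, with $\eta_l(0)=0$. Appendix~\ref{app:radial} shows that
\begin{equation}
\eta_l'(x)=\int_0^\infty u^2dr\equiv N_l(x),
\label{eq:N}
\end{equation}
and that, for $l\geq1$, $N_l(0)=1/D_l$ and
\begin{equation}
1\leq G_l(x)\equiv\frac1{|D_l|N_l(x)}\leq1+\frac{5.4+4.8\,x^{2/3}}{D_l}.
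\label{eq:G}
\end{equation}
In particular $0\leq\eta_l(x)\leq x/D_l$. We abbreviate $\eta_i=\eta_l(x_i)$ and $G_i=G_l(x_i)$.

Let $P_s$ and $P_t$ project on the electronic singlet and triplet. The short-range matrix of the model is $\mathbf K^c=K_s^cP_s+K_t^cP_t$, with $K^c_{s,t}=\tan(\phi_{s,t}+\pi/8)$. It requires the singlet and triplet parts of the wave function to behave as $r^{3/2}\cos(Y-\alpha_s)$ and $r^{3/2}\cos(Y-\alpha_t)$. A resonance occurs when a solution $\sum_ic_iu_i|i\rangle$ with $c_o\neq0$ meets this requirement, that is, when
\begin{subequations}\label{eq:bc}
\begin{align}
P_s\sum_ic_i\sin(\eta_i-\alpha_s)|i\rangle&=0,\\
P_t\sum_ic_i\sin(\eta_i-\alpha_t)|i\rangle&=0 .
\end{align}
\end{subequations}
These sums include the open channel, for which $\eta_o=0$. Primed sums below run over closed channels only.

At a nearby energy $\epsilon$, the solution that decays in all closed channels has the short-range form $c_or^{3/2}\cos[Y-\theta(\epsilon)]$ in the open channel, with $\theta(0)=0$. Gao's effective parameter is $K_l^{c0}=\tan\theta$, and his definition of the strength is equivalent to $\zr^{-1}=-D_l\,\theta'(0)$~\cite{Gao11}.

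The short-range condition does not depend on energy. Hence the Wronskian of the solution with its energy derivative vanishes as $r\to0$. Each channel contributes $c_i^2$ times the energy derivative of its phase, which is $-N_l(x_i)$ for a closed channel. This gives $c_o^2\theta'(0)=\sum_i'c_i^2N_l(x_i)$, or
\begin{equation}
\frac{c_o^2}{|\zr|}={\sum_i}'\frac{c_i^2}{G_i}.
\label{eq:zeta}
\end{equation}
For $l\geq1$, $|\zr|$ is thus the ratio of open- to closed-channel probability in the threshold bound state. Such relations between norms and phase derivatives are familiar in MQDT~\cite{Mies}.

\subsection{Upper bound}

Put $P_{oi}=\langle o|P_s|i\rangle$, so that $P_{oo}=p$. The $\langle o|$ components of Eqs.~(\ref{eq:bc}) read
\begin{align*}
{\sum_i}'P_{oi}c_i\sin(\alpha_s-\eta_i)&=-p\,c_o\sin\alpha_s,\\
{\sum_i}'P_{oi}c_i\sin(\alpha_t-\eta_i)&=(1-p)\,c_o\sin\alpha_t .
\end{align*}
Take any angle $\omega$. Multiply the first equation by $\sin(\omega-\alpha_t)$ and the second by $\sin(\omega-\alpha_s)$, and subtract. The result is
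\begin{equation}
\sin\delta\,{\sum_i}'P_{oi}c_i\sin(\omega-\eta_i)=-c_oZ(\omega),
\end{equation}
where
\[
Z(\omega)=p\sin\alpha_s\sin(\omega-\alpha_t)+(1-p)\sin\alpha_t\sin(\omega-\alpha_s).
\]
Since $P_s^2=P_s$, the weights $w_i=P_{oi}^2/[p(1-p)]$ of the closed channels sum to one. The Cauchy-Schwarz inequality and Eq.~(\ref{eq:zeta}) then give
\begin{equation}
|\zr|\leq\frac{p(1-p)\sin^2\delta}{Z(\omega)^2}\,{\sum_i}'w_iG_i\sin^2(\omega-\eta_i).
\label{eq:omega}
\end{equation}

The maximum of $Z(\omega)^2$ over $\omega$ is
\begin{equation}
Z_0^2=p\sin^2\alpha_s+(1-p)\sin^2\alpha_t-p(1-p)\sin^2\delta .
\label{eq:Z0}
\end{equation}
Choosing the maximizing angle yields $|\zr|\leq\cP\sum_i'w_iG_i$, where $\cP=p(1-p)\sin^2\delta/Z_0^2$ is the quantity in Eq.~(\ref{eq:P}).

The weighted mean gap follows from a sum rule,
\[
\sum_iP_{oi}^2(E_i-E_o)=\langle o|P_s(H_{\rm sp}-E_o)P_s|o\rangle=p(E_S-E_o).
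\]
The last step holds because each electron spin operator has vanishing matrix elements within the singlet, so only the nuclear Zeeman term survives. Thus $\sum_i'w_ix_i=\bar x$. The upper bound in Eq.~(\ref{eq:G}) is concave in $x$, and Jensen's inequality completes the proof of Eq.~(\ref{eq:main}).

At high field $p=O(B^{-2})$ and $\bar x=O(B)$, which explains the power $B^{-4/3}$ in Table~\ref{tab:bounds}. A $2/3$ power of the binding energy also appears in perturbative estimates of resonance widths~\cite{Brue}. Here it enters a nonperturbative inequality that is uniform in $l$.

\subsection{Lowest possible resonance field}

The first sum in Eqs.~(\ref{eq:bc}) is a pure triplet and the second is a pure singlet. They are therefore orthogonal:
\[
c_o^2\sin\alpha_s\sin\alpha_t+{\sum_i}'c_i^2\sin(\eta_i-\alpha_s)\sin(\eta_i-\alpha_t)=0 .
\]
Choose $\alpha_s$ and $\alpha_t$ in $(0,\pi)$, so that the first term is positive. Some other term must be negative, so some $\eta_i$ exceeds $\min(\alpha_s,\alpha_t)$. A resonance with $l\geq1$ therefore requires
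\begin{equation}
\max_ix_i>D_l\min(\alpha_s,\alpha_t).
\label{eq:locate}
\end{equation}

\subsection{Identical atoms in the ground state}

For identical atoms in $|f,m_f\rangle=|I-\frac12,I-\frac12\rangle$, the coupled channels contain a single singlet state $\sum_i\sigma_i|i\rangle$, with $\sigma_o^2=p$. The second of Eqs.~(\ref{eq:bc}) then says that $c_i\sin(\eta_i-\alpha_t)\propto\sigma_i$. Inserting this in the first gives the resonance condition
\begin{equation}
F(B)\equiv{\sum_i}'\sigma_i^2\cot\psi_i-p\cot\alpha_t-\cot\delta=0,
\label{eq:F}
\end{equation}
where $\psi_i=\eta_i-\alpha_t$. Equation~(\ref{eq:zeta}) becomes
\begin{equation}
|\zr|=\frac{p}{\sin^2\alpha_t}\left[{\sum_i}'\frac{\sigma_i^2}{G_i\sin^2\psi_i}\right]^{-1}.
\label{eq:zetacs}
\end{equation}
Both formulas also hold for the $s$ wave of bosons. Appendix~\ref{app:cs} evaluates them for cesium.

\section{Conclusion}\label{sec:concl}

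We have bounded the strength of alkali-metal FRs with $l\geq1$ in closed form. Within the three-parameter MQDT, neither stronger magnets nor higher partial waves can produce a broad resonance in the lowest channels of $^6$Li, $^{40}$K or their mixture. The alkali-metal family nevertheless appears to contain the resonance that was sought, since $^{134}$Cs is predicted to have a very broad $p$-wave FR in its absolute ground state at a modest field.

A coupled-channel calculation with mass-scaled Cs$_2$ potentials would fix its position and its $m_l$ splitting. Three-body recombination, which we have not studied, and the handling of a radioactive isotope will determine how useful it is for many-body experiments.

\appendix

\section{Radial functions}\label{app:radial}

Differentiating Eq.~(\ref{eq:radial}) with respect to $x$ gives $(u\,\partial_xu'-u'\partial_xu)'=u^2$. The bracket vanishes at infinity and tends to $-\eta_l'$ at the origin, which proves Eq.~(\ref{eq:N}). At $x=0$ the decaying solution is proportional to $r^{1/2}J_{(2l+1)/4}(1/2r^2)$, whose asymptotic form gives $\eta_l(0)=0$.

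For the bounds we use a hypervirial identity~\cite{Hirschfelder}. For any smooth $f$,
\[
\left[f(u'^2+Qu^2)-f'uu'+\tfrac12f''u^2\right]'=-u^2\,\cL f,
\]
where $\cL f=-\frac12f'''-2Qf'-Q'f$. Since $u'^2+Qu^2\sim r^{-3}$ at the origin, the functions used below satisfy
\begin{equation}
\int_0^\infty u^2\,\cL f\,dr=\lim_{r\to0}\frac{f(r)}{r^3}.
\label{eq:hyper}
\end{equation}
Let $\av{\cdot}$ denote the average with weight $u^2/N_l$. The choice $f=r^3$ gives
\begin{equation}
1/N_l=D_l+6x\av{r^2}.
\label{eq:exact}
\end{equation}
For $l\geq1$ this proves $G_l\geq1$. It also holds at $x=0$, where $u\sim r^{-l}$, and gives $N_l(0)=1/D_l$.

Next take $f=r^3(1+cr^4)^{-1/2}$ and put $t=cr^4/(1+cr^4)$. Direct differentiation gives
\begin{align*}
\cL f={}&(1-t)^{3/2}(D_l+4c+48t-60t^2)\\
&+2xc^{-1/2}t^{1/2}(3-2t).
\end{align*}
With $c=0.64\,x^{2/3}$ this is at most $D_l+h_1(t)+x^{2/3}h_2(t)$, where
\begin{align*}
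h_1&=12t(4-5t)(1-t)^{3/2},\\
h_2&=2.56(1-t)^{3/2}+2.5\,t^{1/2}(3-2t).
\end{align*}
On $[0,1]$, $h_1$ is largest at $t=(20-\sqrt{120})/35$, where it equals 5.363. The only stationary point of $h_2$ solves $3.84\sqrt{t(1-t)}=3.75(1-2t)$. It is a maximum, with $t=0.272$ and $h_2=4.792$. Equation~(\ref{eq:hyper}) gives $1\leq N_l\max\cL f$, which proves the upper bound in Eq.~(\ref{eq:G}).

For $l=4$ we need one refinement. The choices $f=r^7$ and $f=r^5$ give
\begin{align*}
135\av{r^4}+14x\av{r^6}&=8,\\
130\av{r^2}+10x\av{r^4}&=4\av{r^{-2}}.
\end{align*}
By H\"older's inequality, the first line implies $\av{r^2}\leq(8/135)^{1/2}$ and $\av{r^4}\leq[4/(7x)]^{2/3}$. For $x\leq100$ the second then gives $\av{r^{-2}}<16$, so $\av{r^2}\geq1/\av{r^{-2}}>0.06$. Integrating $N_4\leq1/(77+0.36x)$ yields
\begin{equation}
\eta_4(x)<1.01\qquad\text{for }x\leq93.1 .
\label{eq:eta4}
\end{equation}

For cesium, where $x>10^4$, we use the semiclassical expansion of the phase. Let $k=(r^{-6}-x)^{1/2}$, and let ${\rm B}$ be Euler's beta function. The leading action deficit relative to $x=0$ is $\frac14{\rm B}(\frac23,\frac12)x^{1/3}$~\cite{LeRoy}. The centrifugal term adds $\frac12l(l+1)\int dr/(r^2k)=\frac1{12}l(l+1){\rm B}(\frac13,\frac12)x^{-1/3}$. The second-order WKB correction~\cite{Dunham} is $-\frac1{24}\partial_x\int V''dr/k$, with $V=-r^{-6}$ and the finite part of the integral taken at the origin. It adds $\frac7{144}{\rm B}(\frac13,\frac12)x^{-1/3}$. Including the turning-point phase, $\varphi_l\equiv\eta_l+l\pi/4$ is given, modulo $\pi$, by
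\begin{align}
\varphi_l(x)={}&0.646777\,x^{1/3}-\pi/8\nonumber\\
&+0.350546\left[l(l+1)+\tfrac7{12}\right]x^{-1/3}+O(x^{-1}).
\label{eq:wkb}
\end{align}
This gives $1/N_l\simeq4.64\,x^{2/3}$, so the coefficient 4.8 in Eq.~(\ref{eq:G}) is within 4\% of the best possible. Equation~(\ref{eq:wkb}) is not used in the proof of the theorem.

\section{Proof of the bounds in Table~\ref{tab:bounds}}\label{app:stable}

\begin{table}[h]
\caption{Inputs from Ref.~\cite{Cui}, in atomic units, and quantities derived from them.}
\label{tab:inputs}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $^6$Li-$^6$Li & $^{40}$K-$^{40}$K & $^6$Li-$^{40}$K\\ \hline
$a_s$ & 44.45 & 101.8 & 52.5\\
$a_t$ & $-2040$ & 169.67 & 63.7\\
$C_6$ & 1393.39 & 3925.9 & 2322\\
$s_E/h$ (MHz) & 153.52 & 5.3406 & 51.887\\
$\phi_s$ (deg) & 64.014 & 57.474 & 70.884\\
$\phi_t$ (deg) & $-0.827$ & 30.036 & 57.630\\
$\sin^2\delta$ & 0.8193 & 0.2123 & 0.0526\\
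\end{tabular}
\end{ruledtabular}
\end{table}

Energies in this appendix are in MHz. The hyperfine constants are $A=152.14$ for $^6$Li and $-A_K=-285.73$ for $^{40}$K. The Zeeman energy $E_Z=(g_e-g_n)\mu_BB$ of either atom lies between $2800\Bt$ and $2810\Bt$. Bounding the hyperfine and Zeeman terms separately, with the nuclear terms included, gives
\begin{equation}
E_S-E_o\leq E_{\rm hf}+2810\Bt ,
\label{eq:Ehf}
\end{equation}
with $E_{\rm hf}=305$ for $^6$Li-$^6$Li and 724 for $^6$Li-$^{40}$K. If $p\leq p_m$, Eq.~(\ref{eq:P}) implies
\begin{equation}
\frac1{\cP}\geq\frac{\sin^2\alpha_s+\sin^2\alpha_t/p_m}{\sin^2\delta}-1 .
\label{eq:Pm}
\end{equation}
The angles $\alpha_{s,t}$ depend only on $l$ modulo 4, and the right side of Eq.~(\ref{eq:main}) decreases with $D_l$. It therefore suffices to check the smallest $l$ in each class.

\subsection{$^{40}$K}

In the basis $|m_s,m_i\rangle$, the states are $a=|{\downarrow},-4\rangle$ and $b=\cos\vartheta|{\downarrow},-3\rangle+\sin\vartheta|{\uparrow},-4\rangle$. The $aa$ state and the symmetric $ab$ state, which carry odd $l$, are pure triplets. Equations~(\ref{eq:bc}) then give $c_o\sin\alpha_t=0$, so there is no resonance.

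For even $l$ there is one closed channel, with gap
\[
W=[(E_Z+\tfrac72A_K)^2+8A_K^2]^{1/2}.
\]
Here $\bar x=W/s_E$, $p=\sin^2\vartheta\leq1/9$ and $p(1-p)=2A_K^2/W^2$. Equation~(\ref{eq:Z0}) gives $Z_0^2\geq0.250$ for $l\equiv0$ and $Z_0^2\geq0.674$ for $l\equiv2$. Thus
\[
|\zr|\leq\frac{2A_K^2\sin^2\delta}{W^2Z_0^2}\left[1+\frac{5.4+4.8(W/s_E)^{2/3}}{D_l}\right].
\]
With $Z_0^2$ replaced by its lower bound, the right side falls at least as fast as $W^{-4/3}$. At the smallest gap, $W=\frac92A_K$, it is below 0.32 for $l=2$ and 0.30 for $l=4$. At $W=2800$ it is below 0.11 for both. Since $W\geq2800\Bt$, both entries of the table follow.

\subsection{$^6$Li-$^{40}$K}

The lithium states are
\begin{align*}
a&=C_a|{\downarrow},1\rangle-S_a|{\uparrow},0\rangle,\\
b&=C_b|{\downarrow},0\rangle-S_b|{\uparrow},-1\rangle .
\end{align*}
Here $S$ and $C$ are the sine and cosine of mixing angles given by $\tan2\vartheta_{a,b}=\sqrt2A/(E_Z\pm A/2)$. For $E_Z>A/2$, it follows that $S_{a,b}^2\leq A^2/[2(E_Z\pm A/2)^2]$. The potassium electron spin is down, so $p=S_a^2/2\leq1/6$.

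For $\Bt\geq1$ we have $p\leq7.4\times10^{-4}\Bt^{-2}$, $\bar x\leq68.2\Bt$ and, for every $l$, $\sin^2\alpha_t\geq0.0478$. Hence $1/\cP\geq1220\Bt^2$. The bracket in Eq.~(\ref{eq:main}) is at most $18.2\Bt^{2/3}$, so $|\zr|\leq0.015\Bt^{-4/3}$.

For $\Bt\leq1$ we have $\bar x\leq82$. If $l=5,9,\dots$, then $\sin^2\alpha_s>0.190$, Eq.~(\ref{eq:Pm}) gives $1/\cP>8$, and the bracket is below 1.83. For the other $l\geq2$, $\sin^2\alpha_t>0.286$, so $1/\cP>31$, and the bracket is below 5.6. In both cases $|\zr|<0.23$.

\subsection{$^6$Li}

All gaps satisfy $s_Ex_i\leq457+5620\Bt$. The right side of Eq.~(\ref{eq:locate}) exceeds 32.6 for every $l\geq2$. It exceeds 86 for $l=4$ and 318 for $l=8,12,\dots$. Resonances in these three cases therefore require $\Bt>0.8$, $\Bt>2.26$ and $\Bt>8.6$, respectively.

The singlet fraction is $S_a^2C_a^2$ for $aa$. For $ab$ it is $\frac12C_a^2S_b^2$ if $l$ is odd and $\frac12C_a^2S_b^2+S_a^2C_b^2$ if $l$ is even. For $\Bt\geq0.8$, all three obey
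\begin{equation}
p\leq\frac{3A^2}{4(E_Z-A/2)^2}\leq2.4\times10^{-3}\Bt^{-2}.
\label{eq:pLi}
\end{equation}

\emph{(i) $l\not\equiv0$ (mod 4), $\Bt\geq0.8$.} Here $\sin^2\alpha_t\geq0.4855$, so $1/\cP\geq245\Bt^2$. Also $\bar x\leq20.9\Bt$, so the bracket is at most $9.7\Bt^{2/3}$. Hence $|\zr|\leq0.04\Bt^{-4/3}$.

\emph{(ii) $l\equiv0$ (mod 4), $\Bt\geq5$.} Now $\sin^2\alpha_s=0.808$ and $\sin^2\alpha_t=2.084\times10^{-4}$. Equations~(\ref{eq:Ehf}) and (\ref{eq:Pm}) give $\bar x\leq18.71\Bt$ and $1/\cP\geq0.105\Bt^2$. The resulting bound decreases with $\Bt$. It is below 0.9 for $l=4$ at $\Bt=5$, and below 0.2 for $l\geq8$ at $\Bt=8.6$.

\emph{(iii) $l=4$, $2.26\leq\Bt\leq5$.} We use Eq.~(\ref{eq:omega}). There are four closed channels. Put $W_\pm=[(E_Z\pm A/2)^2+2A^2]^{1/2}$. Three channels have one electron spin reversed, with gaps $W_+$, $W_-$ and $\frac32A+\frac12(W_++W_-)$. These gaps lie between $E_Z-A/2$ and $E_Z+\frac32A+4$. Their $x_i$ are thus below 93.1 and differ by at most 2.01, so their phases differ by at most $2.01/77$. We take $\omega$ equal to one of these phases.

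The fourth channel $j$ has both spins reversed. Its singlet fraction $P_{jj}=\frac12S_a^2C_b^2+C_a^2S_b^2$ also obeys Eq.~(\ref{eq:pLi}). Since $P_{oj}^2\leq pP_{jj}$, its weight is $w_j\leq4.71\times10^{-4}$. Therefore
\[
{\sum_i}'w_i\sin^2(\omega-\eta_i)\leq1.16\times10^{-3}.
\]
All $x_i$ are below 187, so $G_i\leq3.11$.

With $\alpha_s=1.117$, $\alpha_t=-0.0144$ and $0\leq\omega<1.01$ from Eq.~(\ref{eq:eta4}), both terms of $Z(\omega)$ are positive. Keeping only the second gives $Z(\omega)^2\geq0.0114(1-p)^2\sin^2\alpha_t$. Finally, $p\sin^2\delta/[(1-p)\sin^2\alpha_t]\leq1.85$. Equation~(\ref{eq:omega}) then gives $|\zr|<0.6$, which completes the proof.

\section{Evaluation for cesium}\label{app:cs}

\subsection{Channels}

Let $\Delta$ be the hyperfine splitting and $z=E_Z/\Delta$. For $m_1=I-\frac12$ and $m_2=I-\frac32$, the Breit-Rabi splittings and mixing angles are
\begin{align*}
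W_k&=\Delta\left[1+\frac{4m_kz}{2I+1}+z^2\right]^{1/2},\\
\cos2\vartheta_k&=\frac{\Delta}{W_k}\left(\frac{2m_k}{2I+1}+z\right).
\end{align*}
The singlet state is the electronic singlet times the nuclear state $(|I,I-1\rangle-|I-1,I\rangle)/\sqrt2$. Half of its weight lies on the symmetrized pair $\{|{\downarrow},I\rangle,|{\uparrow},I-1\rangle\}$ and half on $\{|{\uparrow},I\rangle,|{\downarrow},I-1\rangle\}$. Expanding in dressed states gives $p=\frac14\sin^22\vartheta_1$ and four closed channels:
\begin{align*}
s_Ex_1&=W_1,&\sigma_1^2&=\tfrac12\cos^22\vartheta_1,\\
s_Ex_2&=W_1+\tfrac12(\Delta+E_Z-W_2),&\sigma_2^2&=\tfrac12\cos^2\vartheta_2,\\
s_Ex_3&=2W_1,&\sigma_3^2&=p,\\
s_Ex_4&=W_1+\tfrac12(\Delta+E_Z+W_2),&\sigma_4^2&=\tfrac12\sin^2\vartheta_2 .
\end{align*}
We take $E_Z/B=2.8034$\,MHz/G. The phases $\psi_i=\varphi_l(x_i)-\phi_t$ and the factors $G_i$ follow from Eq.~(\ref{eq:wkb}) and its derivative.

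\subsection{Check on $^{133}$Cs}

Reference~\cite{Cui} uses $a_s=286.5$, $a_t=2858$ and $C_6=6400$ in atomic units. These give $s_E=0.68970$\,MHz, $\phi_s=0.45957$, $\phi_t=0.03431$ and $\cot\delta=2.208$. It predicts an $s$-wave resonance at 770.4\,G with $\zr=1890.8$.

At that field, with $I=7/2$ and $\Delta=9192.63$\,MHz, we have $p=0.0777$, $\sigma_1^2=0.3446$ and $\sigma_2^2=0.4118$. The phases, modulo $\pi$, are $\psi_1=0.1072$, $\psi_2=0.3301$ and $\psi_3\approx\psi_4\approx1.18$. Equation~(\ref{eq:F}) reads
\[
F=3.202+1.202+0.068-2.264-2.208=0.00,
\]
and Eq.~(\ref{eq:zetacs}) gives $1.89\times10^3$. The closed formulas thus reproduce both the position and the strength.

\subsection{Mass scaling to $^{134}$Cs}

The zero-energy action of a potential with $n$ bound states is $\Phi=\phi+(n-\frac38)\pi$, for $0<\phi<\pi$~\cite{GF}. It scales as the square root of the mass. Going from 132.905452\,u to 133.906718\,u therefore increases $\phi$ by $0.0037598\,\Phi$.

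The Cs$_2$ singlet potential holds about 156 levels and the triplet about 55~\cite{Coxon,Sainis}. We do not rely on the exact counts. With $n_s=156$ we obtain $\phi_s=2.2995$. For $n_t=52$, 55 and 60 we obtain $\phi_t=0.6442$, 0.6797 and 0.7387. The $p$-wave angles are then $\alpha_t=-0.1412$, $-0.1057$ and $-0.0467$. The energy scale becomes $s_E=0.68198$\,MHz.

\begin{table*}[t]
\caption{Terms of Eq.~(\ref{eq:F}) for the $p$ wave of $^{134}$Cs. Phases are given modulo $\pi$. The phases of channels 3 and 4 differ by less than 0.002.}
\label{tab:F}
\begin{ruledtabular}
\begin{tabular}{ccccccccrrr}
$B$ (G) & $p$ & $\sigma_1^2$ & $\sigma_2^2$ & $\sigma_3^2+\sigma_4^2$ & $\varphi_1(x_1)$ & $\varphi_1(x_2)$ & $\varphi_1(x_3)$ & $F$ ($n_t=52$) & $F$ (55) & $F$ (60)\\ \hline
50 & 0.0967 & 0.3065 & 0.3912 & 0.2056 & 0.0681 & 0.0837 & 1.112 & $0.08$ & $0.39$ & $1.69$\\
100 & 0.0948 & 0.3105 & 0.3934 & 0.2013 & 0.1237 & 0.1544 & 1.182 & $-0.19$ & $0.13$ & $1.41$\\
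150 & 0.0928 & 0.3144 & 0.3956 & 0.1972 & 0.1793 & 0.2245 & 1.252 & $-0.49$ & $-0.15$ & $1.12$\\
300 & 0.0873 & 0.3254 & 0.4019 & 0.1854 & 0.3458 & 0.4315 & 1.462 & $-2.05$ & $-1.47$ & $0.02$\\
550 & 0.0790 & 0.3421 & 0.4114 & 0.1676 & 0.6218 & 0.7657 & 1.810 & $-11$ & $-0.26$ & $14$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

Table~\ref{tab:F} lists the terms of Eq.~(\ref{eq:F}). In each case $F$ is positive at 50\,G and tends to $-\infty$ as $\psi_2$ rises to zero, which happens between 300 and 550\,G. This forces a first root. Between that pole and the next one, at $\psi_1=0$, $F$ runs from $+\infty$ to $-\infty$, which forces a second root. Locating the roots and applying Eq.~(\ref{eq:zetacs}) gives Table~\ref{tab:cs}.

For example, with $n_t=55$ the first root is at 123\,G. There $p=0.0939$, and for channels 1, 2 and 3 (together with 4) we have
\begin{align*}
\psi_i&=-0.530,\ -0.493,\ 0.535,\\
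\sigma_i^2&=0.312,\ 0.394,\ 0.199,\\
G_i&=584,\ 587,\ 927 .
\end{align*}
Hence $|\zr|=8.43/(5.92\times10^{-3})=1.4\times10^3$. The second root is at 549\,G, where $\psi_1=-0.059$, $\psi_2=0.084$, $G_1=619$ and $G_2=630$, giving $|\zr|=28$.

Changing $n_s$ by 2 moves the roots by less than 5\,G. The residual errors of the $^{133}$Cs calibration correspond to about 0.03\,rad in the closed-channel phases. A common shift of that size moves the roots by 20 to 25\,G and leaves the order of magnitude of $|\zr|$ unchanged.

\end{document}
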